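\documentclass{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\title[Soliton degenerations of log del Pezzo surfaces]{On the K\"ahler-Ricci soliton degenerations\\ of log del Pezzo surfaces}
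\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q20 (Primary) 14J45, 14L30 (Secondary)}
\keywords{K-stability, K\"ahler-Ricci soliton, optimal degeneration, del Pezzo surface, torus action}

\begin{document}
\begin{abstract}
We determine the K\"ahler-Ricci soliton which an arbitrary log del Pezzo surface carries or canonically degenerates to. It is read off from finitely many divisors: the negative curves of the minimal resolution and the blowups of the nodes of its exceptional locus. The same divisors decide K-semistability and K-stability. As an application we list the soliton degenerations of all K-unstable Gorenstein del Pezzo surfaces.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{log del Pezzo surface} is a normal complex projective surface $X$ with quotient singularities such that $-K_X$ is ample. An orbifold K\"ahler form $\omega$ on $X$ is a \emph{K\"ahler-Ricci soliton} if $\Ric(\omega)-\omega=L_\xi\omega$ for a holomorphic vector field $\xi$. We include the K\"ahler-Einstein case $\xi=0$. Many log del Pezzo surfaces carry no soliton, but each of them degenerates canonically to one which does. We first recall this construction.

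Let $R=\bigoplus_k R_k$ with $R_k=H^0(X,-kK_X)$, where $k$ runs through the multiples of a sufficiently divisible integer. A valuation $v$ with finite log discrepancy $A(v)$ filters $R$, and one sets
\[
H(v)=\lim_{k\to\infty}\log\sum_t e^{A(v)-t/k}\,\frac{\dim\gr_v^tR_k}{\dim R_k},
\qquad
\beta(v)=\frac{d}{d\lambda}\Big|_{\lambda=0}H(\lambda v).
\]
We identify a prime divisor $E$ over $X$ with the valuation $\ord_E$.

\begin{definition}
The valuation $v$ is \emph{special} if $\gr_vR$ is finitely generated and $X_v=\Proj\gr_vR$ is a log del Pezzo surface.
\end{definition}

In this case $\gr_vR$ is the anticanonical ring of $X_v$. The grading defines a vector field $\xi_v$ on $X_v$, whose weight on $\gr^t_vR_k$ for the canonical linearisation is $t-kA(v)$. By the valuative criterion of Fujita and Li, $X$ is K-semistable (K-stable) if and only if $\beta(E)\geq0$ ($\beta(E)>0$) for all divisors $E$ over $X$, and it suffices to consider special ones. We refer to \cite{Xu25} for these facts.

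\begin{theorem}[\cite{BLXZ,HL23,HL24,LWX}]\label{thm:known}
The function $H$ has a unique minimiser. It is quasi-monomial and special, and it is trivial exactly if $X$ is K-semistable. A special valuation $v$ is the minimiser if and only if the pair $(X_v,\xi_v)$ is K-semistable. This pair then has a unique K-polystable equivariant degeneration $(X_\infty,\xi_\infty)$. A pair is K-polystable if and only if it admits a K\"ahler-Ricci soliton.
\end{theorem}

For the orbifold regularity of the soliton see \cite[Lemma~2.1]{Wang}. We call $X_\infty$ the \emph{soliton degeneration} of $X$. Thus $X$ admits a soliton if and only if $X_\infty\cong X$.

Toric surfaces always admit a soliton \cite{SZ}. In the Gorenstein case, the K\"ahler-Einstein surfaces were classified by Odaka, Spotti and Sun \cite{OSS}, and the K-polystable pairs with $\xi\neq0$ by Cable and S\"u\ss\ \cite{CS}. H\"attig, Hausen and S\"u\ss\ \cite{HHS} gave an existence criterion for log del Pezzo surfaces with a $\CC^*$-action and evaluated it on large finite classes. The methods of \cite{CS,HHS} require a torus action on $X$, and they concern only the question whether $X_\infty\cong X$. Finding $X_\infty$ is a problem posed by Tian. It has been solved for some spherical varieties and some threefolds, see \cite{MW} and the references there. In this paper we solve it for all log del Pezzo surfaces, with no assumption on the index, the Picard rank or the automorphism group.

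\begin{definition}
Let $S\to X$ be the minimal resolution. A \emph{test divisor} $E$ is either a curve of negative self-intersection on $S$, or the exceptional curve of the blowup of $S$ in a point where two exceptional curves of $S\to X$ meet. We write $S_E$ for $S$ or for this blowup, respectively.
\end{definition}

Since $S$ is of Fano type, there are only finitely many test divisors, and they are smooth rational curves. Given one, let $\Box$ be the interval of all $u\geq-A(E)$ for which there is a Zariski decomposition
\[
-K_{S_E}-(1+u)E=\widetilde P_u+\widetilde N_u .
\]
Put $h(u)=\widetilde P_u\cdot E$, and let $n_y(u)$ be the local intersection number of $\widetilde N_u$ and $E$ at $y\in E$. We call $E$ \emph{relevant} if $\int_\Box u\,h(u)\,du\geq0$ and $n_y(0)<1$ for all $y$. We will see that this holds exactly if $\beta(E)\leq0$ and $E$ is special. Then $X_E$ is the $\CC^*$-surface with divisorial polytope $u\mapsto-(\widetilde N_u+uE)|_E$. For relevant $E$ let $m(E)$ be the minimum of $\int_\Box h(u)e^{-\lambda u}du$ over $\lambda\geq0$, and for the minimising $\lambda$ set
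\[
a_y=\frac1{m(E)}\int_\Box n_y(u)h(u)e^{-\lambda u}\,du,\qquad a=\sum_{y\in E}a_y .
\]

\begin{theorem}\label{thm:main}
Let $X$ be a log del Pezzo surface. If no test divisor is relevant, then $X$ is K\"ahler-Einstein. Otherwise let $E$ be any relevant test divisor for which $m(E)$ is smallest.
\begin{enumerate}
\item If $2a_y<a$ for all $y\in E$, then $X_\infty\cong X_E$.
\item If $2a_y\geq a$ for some $y\in E$, then $X_\infty$ is the toric surface with anticanonical polygon
\[
\{(u,s)\in\Box\times\RR\mid n_y(u)-1\leq s\leq n_y(u)-1+h(u)\}.
\]
\end{enumerate}
\end{theorem}

The proof also reduces the valuative criterion to a finite check.

\begin{corollary}\label{cor:finite}
A log del Pezzo surface is K-semistable if and only if $\beta(E)\geq0$ for every test divisor $E$. Unless it is $\PP^2$ or $\PP^1\times\PP^1$, it is K-stable if and only if $\beta(E)>0$ for every test divisor $E$.
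\end{corollary}

The blowups of nodes cannot be omitted from either statement, see Example~\ref{exp:sharp}.

In general Theorem~\ref{thm:main} is a finite procedure rather than a list. For Gorenstein surfaces we also give the list, which completes the classification of \cite{CS}. The K-semistable ones degenerate to the surfaces of \cite{OSS}, so we consider the others. We write $K_1$ for the singularity $\frac14(1,1)$. In degree $2$ we write $A_5'$ for an $A_5$-point at which the tangent line of the branch quartic is a component of the quartic. In degree $4$ we write $A_3'$ for the singular point of the surface with Segre symbol $[41]$. In these two degrees the unprimed symbols denote the remaining cases.

\begin{theorem}\label{thm:gorenstein}
Let $X$ be a singular K-unstable Gorenstein del Pezzo surface, and let $p$ be a point whose local group has the largest order. Then $X_\infty$ depends only on the degree and on the type of $p$ in the cases below, and its singularities are as follows.
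\begin{description}
\item[Degree $1$] $E_8\leadsto E_8$, \ $E_7\leadsto E_7A_1$, \ $E_6\leadsto E_6A_2$, \ $D_8\leadsto D_8K_1$, \ $D_7\leadsto D_7K_1$, \ $D_6\leadsto D_62A_1K_1$, \ $D_5\leadsto D_5A_3K_1$.
\item[Degree $2$] $E_7\leadsto E_7$, \ $E_6\leadsto E_6$, \ $D_6\leadsto D_6A_1$, \ $D_5\leadsto D_5A_1$, \ $D_4\leadsto D_43A_1$, \ $A_5'\leadsto A_5A_2$;\\
toric: $A_7\leadsto A_72K_1$, \ $A_6\leadsto A_62K_1$, \ $A_5\leadsto A_5A_12K_1$, \ $A_4\leadsto A_4A_22K_1$.
\item[Degree $3$] $E_6\leadsto E_6$, \ $D_5\leadsto D_5$, \ $D_4\leadsto D_4$, \ $A_4\leadsto A_4A_1$, \ $A_3\leadsto A_32A_1$;\\
toric: $A_5\leadsto A_5A_1K_1$.
\item[Degree $4$] toric: $A_3\leadsto A_32A_1$, \ $A_2\leadsto A_22A_1$.
\item[Degrees $5$ and $6$] toric: $A_2\leadsto A_2A_1$.
\end{description}
In degree at most $4$ the equations of $X_\infty$ are those of Table~\ref{table}. In all other cases $X_\infty\cong X$.
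\end{theorem}

In particular, exactly nine of these limits are not Gorenstein, and all nine have index $2$.

We use the description of equivariant degenerations due to Ilten and S\"u\ss\ \cite{IS}. Studying a divisor through Zariski decompositions is the basis of the method of Abban and Zhuang \cite{AZ}, whose weighted form is used in \cite{MW}. Chambers of special valuations on del Pezzo surfaces were studied by Peng \cite{Peng}, and there can be infinitely many of them. The main new point is Proposition~\ref{prop:key}: a special divisor with $\beta\leq0$ and non-toric special fibre is always a test divisor.

In Section~\ref{sec:comb} we describe the special fibre of a special divisor in combinatorial terms. In Section~\ref{sec:class} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:finite}. Section~\ref{sec:gor} treats the Gorenstein surfaces.

\section{Combinatorial description of special degenerations}\label{sec:comb}

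\subsection{Surfaces with a torus action}
The anticanonical polygon $\Delta$ of a toric log del Pezzo surface $T$ is cut out by the inequalities $\langle\,\cdot\,,n\rangle\geq-1$, where $n$ runs through the primitive inner normals. The function
\[
G_\Delta(\xi)=\log\Big(\frac1{\vol\Delta}\int_\Delta e^{-\langle u,\xi\rangle}du\Big)
\]
is strictly convex and proper. We call its minimiser the \emph{soliton vector}. The pair $(T,\xi)$ is K-polystable if $\xi$ is the soliton vector \cite{SZ}, and it is K-unstable otherwise.

A log del Pezzo surface $W$ with an effective $\CC^*$-action is described by a \emph{divisorial polytope} $\Phi=\sum_{y\in\PP^1}\Phi_y\cdot y$ on an interval $\Box$ with $0$ in its interior. See \cite{IS}, and \cite{HHS} for the non-Gorenstein case. Each $\Phi_y$ is concave, with finitely many affine pieces of the form
\begin{equation}\label{eq:pieces}
u\mapsto\frac{cu+1-l}{l},\qquad c,l\in\ZZ\text{ coprime},\quad l\geq1 .
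\end{equation}
The function $h=2+\deg\Phi$ is positive in the interior of $\Box$, and an end point at which $h>0$ equals $\pm1$. For the canonical linearisation
\begin{equation}\label{eq:sections}
H^0(W,-kK_W)_{ku}=H^0\big(\PP^1,\lfloor k(\Phi(u)-K_{\PP^1})\rfloor\big).
\end{equation}
The graded ring determines the $\Phi_y$ up to affine functions with integral slopes, and in \eqref{eq:pieces} the slope modulo $\ZZ$ determines the constant term. So any concave function which satisfies \eqref{eq:pieces} and \eqref{eq:sections} is a divisorial polytope of $W$.

Write $\Phi_y(0)=1/l_y-1$, so that $l_y$ is the largest $l$ occurring in $\Phi_y$. We call $y$ \emph{critical} if $\Phi_y$ is not a linear function, that is, not a multiple of $u$. If $\Phi_y$ is linear near $0$, then all its pieces pass through the origin, and so $y$ is not critical. We denote the number of critical points by $r$. The surface $W$ is toric if and only if $r\leq2$.

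A point $y$ is \emph{admissible} if $l_z>1$ for at most one $z\neq y$. In this case, filtering \eqref{eq:sections} by the order of vanishing at $y$ degenerates $W$ to the toric log del Pezzo surface $T_y$ with anticanonical polygon
\[
\Delta_y=\Big\{(u,s)\in\Box\times\RR\;\Big|\;-1-\Phi_y(u)\leq s\leq1+\sum_{z\neq y}\Phi_z(u)\Big\}.
\]
Here $s$ records the order of vanishing. Every $\xi\in\RR\times\RR_{>0}$ defines a special valuation on $W$ with special fibre $(T_y,\xi)$. Every equivariant special test configuration which is not a product arises in this way, see \cite[Theorem~4.3]{IS} and \cite{HHS}.

Let $\lambda\in\RR$ minimise $\int_\Box he^{-\lambda u}du$, and let $\nu$ be the probability measure proportional to $he^{-\lambda u}du$. It has mean zero. Put $a_y=-\int\Phi_y\,d\nu$ and $a=\sum_y a_y$. Then $a=2-\int h\,d\nu<2$. By Jensen's inequality $a_y\geq1-1/l_y$, and $a_y>0$ exactly for the critical points. The first two parts of the following statement restate the criterion of \cite{IS,HHS}.

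\begin{proposition}\label{prop:cstar}
\begin{enumerate}
\item The pair $(W,\lambda)$ is K-semistable if and only if $2a_y\leq a$ for all $y$.
\item If $2a_y<a$ for all $y$, then $(W,\lambda)$ is K-polystable.
\item If $2a_y\geq a$, then $y$ is admissible and $W_\infty\cong T_y$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $y$ is not admissible, then $a-a_y\geq1>a/2$, so $2a_y<a$. If $y$ is admissible, the barycentre of $\Delta_y$ with respect to $e^{-\lambda u}du\,ds$ is
\begin{equation}\label{eq:bary}
(0,\;a_y-a/2).
\end{equation}
Hence the modified Donaldson-Futaki invariants of the degenerations to $T_y$ are positive multiples of $a-2a_y$. This gives (1) and (2). For toric $W$ they follow directly from \eqref{eq:bary}.

If $2a_y=a$, then $(W,\lambda)$ is K-semistable and $(\lambda,0)$ is the soliton vector of $T_y$. So $T_y$ is the K-polystable degeneration. Suppose $2a_y>a$. The minimum of $G_{\Delta_y}$ on $\RR\times\{0\}$ is attained at $(\lambda,0)$, and by \eqref{eq:bary} the derivative there in the direction $(0,1)$ is negative. By convexity the soliton vector lies in $\RR\times\RR_{>0}$, and Theorem~\ref{thm:known} gives $W_\infty\cong T_y$.
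\end{proof}

\begin{example}\label{exp:running}
Take $\Box=[-\frac23,1]$, $\Phi_0=\Phi_\infty=\frac{-u-4}{5}$ and $\Phi_1=\min\{u,0\}$. This defines a surface $W$ of Picard rank one and degree $\frac23$, with singularities $\frac1{15}(1,4)$ and $A_9$. We have $a_0=a_\infty=\frac45$ and therefore $0<a_1<\frac25$. So $W$ admits a soliton.
\end{example}

\subsection{The special fibre of a divisor}
Let $E$ be a prime divisor over a log del Pezzo surface $X$, and put $A=A(E)$. Let $\pi\colon Y\to X$ extract exactly $E$, where $Y=X$ if $E$ is a curve on $X$. Let $\rho\colon\tY\to Y$ be the minimal resolution. We consider the Zariski decompositions
\[
L_u:=\pi^*(-K_X)-(A+u)E=-(K_Y+E)-uE=P_u+N_u
\]
for $u\in\Box=[-A,b]$, where $b$ is the pseudo-effective threshold. The divisor $N_u$ does not contain $E$. It is continuous, piecewise affine, convex and non-decreasing in $u$, and $h(u)=P_u\cdot E$ is concave, see \cite{KLM}. Moreover $N_u=0$ near $u=-A$. Since $\frac{d}{du}\vol(L_u)=-2h(u)$, we have
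\begin{equation}\label{eq:H}
H(\lambda\ord_E)=\log\Big(\frac2{K_X^2}\int_\Box he^{-\lambda u}du\Big),
\qquad
\beta(E)=-\frac2{K_X^2}\int_\Box uh\,du .
\end{equation}

We use Zhuang's criterion \cite[Theorem~4.12]{Xu21}: $E$ is special if and only if on some birational model $Y'\to X$ containing $E$ there is a $\QQ$-divisor $D\geq0$ such that $(Y',E+D)$ is plt and $-(K_{Y'}+E+D)$ is ample. On surfaces these two properties are preserved by birational morphisms which do not contract $E$.

Suppose that $E$ is special. Then $E\cong\PP^1$ and $Y$ is of Fano type. In particular, nef $\QQ$-divisors on $Y$ are semiample and negative definite configurations can be contracted. For every birational morphism $Y\to Z$ not contracting $E$, the pair $(Z,E)$ is plt. Near a point of $E$ such a pair is the quotient of $\CC^2$ and a line by a cyclic group, whose order $l$ we call the \emph{index} of the point. There $lE$ is Cartier, the different $\Diff_Z$ has coefficient $1-1/l$, and the coefficient of $E|_E$ has exact denominator $l$. Here restrictions to $E$ are computed after pulling back to $\tY$, where we fix an integral divisor in the class of the normal bundle of $E$.

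\begin{proposition}\label{prop:fibre}
If $E$ is special, then $X_E$ has the divisorial polytope
\[
\Phi(u)=-\Diff_Y-(N_u+uE)|_E,\qquad u\in\Box .
\]
\end{proposition}

\begin{proof}
By adjunction $P_u|_E=\Phi(u)-K_E$. On an open interval where $N_u$ is affine, its support is constant. Let $g\colon Y\to Z$ contract this support. Then $P_u=g^*g_*L_u$, and so
\begin{equation}\label{eq:Z}
N_u=g^*(K_Z+E)-(K_Y+E)+u(g^*E-E),\qquad \Phi(u)=-\Diff_Z-u\,(g^*E)|_E .
\end{equation}
Thus the pieces of $\Phi$ have the form \eqref{eq:pieces}.

Restriction to $E$ embeds $\gr_E^{k(A+u)}R_k$ into $H^0(E,\lfloor k(\Phi(u)-K_E)\rfloor)$. This gives an extension of bigraded domains. It is birational, because $\ord_E$ has residue field $\CC(E)$ and value group $\ZZ$. It is integral, because $P_u$ is semiample for all rational $u\in\Box$. As $\gr_ER$ is normal, the two rings coincide, which is \eqref{eq:sections}.
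\end{proof}

From now on $l_y$, $r$ and the critical points of a special divisor refer to this $\Phi$, and $g\colon Y\to Z$ is the contraction of $\supp N_\epsilon$ for small $\epsilon>0$. By \eqref{eq:Z}, $l_y$ is the index of $Z$ at $y$. It is at least the index of $Y$ at $y$. The critical points are the points of $E$ which are singular on $Y$ or lie on $\supp N_\epsilon$. The other points do not lie on any $N_u$.

\begin{lemma}\label{lem:arms}
Let $E$ be special. The fibre of $\tY\to Z$ over a critical point $y$ is a chain of smooth rational curves, which we call the \emph{arm} at $y$. It meets $E$ transversally in a single point, lying on an end of the chain. The fibres over the other points of $E$ are points.
\end{lemma}

\begin{proof}
On the minimal resolution of $Z$, the curve $E$ and the curves over $y$ form a chain starting with $E$. By \eqref{eq:Z} we have $g^*(K_Z+E)=K_Y+E+N_0$. Since $\rho$ is minimal, all curves of $\tY$ over $y$ therefore have log discrepancy at most $1$ with respect to $(Z,E)$. These log discrepancies are positive, because the pair is plt. So blowing up a point which lies on just one curve over $y$, and not on $E$, would give log discrepancy greater than $1$. Hence over $y$ the surface $\tY$ arises by blowing up nodes of the chain, preceded by the blowup of $y$ if $Z$ is smooth there. The last assertion follows from the description of the critical points.
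\end{proof}

\begin{lemma}\label{lem:relevant}
A test divisor $E$ is relevant if and only if it is special and $\beta(E)\leq0$. In this case $\Phi(u)=-(\widetilde N_u+uE)|_E$, computed on $S_E$.
\end{lemma}

\begin{proof}
We have $\tY=S_E$ and $-K_{S_E}-(1+u)E=\rho^*L_u+F_u$ with $F_u$ exceptional for $\rho$. The divisor $F_{-A}$ is effective, since $S$ is the minimal resolution, and $F_u$ is non-decreasing in $u$. Hence $\widetilde P_u=\rho^*P_u$ and $\widetilde N_u=\rho^*N_u+F_u$. So the two definitions of $h$ agree, and $\int uh\,du\geq0$ means $\beta(E)\leq0$.

If $E$ is special, then $F_0|_E=\Diff_Y$ gives the formula for $\Phi$, and $n_y(0)=1-1/l_y<1$. Conversely, let $E$ be relevant. Then $b>0$, so $\widetilde P_0=-(K_{S_E}+E+\widetilde N_0)$ is nef and big, with $\widetilde P_0\cdot E>0$. The pair $(S_E,E+\widetilde N_0)$ is plt near $E$ by inversion of adjunction, and hence everywhere by the Koll\'ar-Shokurov connectedness theorem. Adding to $\widetilde N_0$ a suitable small effective divisor supported on the curves orthogonal to $\widetilde P_0$ verifies Zhuang's criterion.
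\end{proof}

As $\nu$ has mean zero, the numbers $a_y$ of the introduction are those of $X_E$. The polygon in Theorem~\ref{thm:main} is $\Delta_y$, up to an integral shear.

\subsection{Monomial valuations}
Write $K_S+B$ for the pullback of $K_X$. The coefficients of $B$ lie in $[0,1)$. By an \emph{exceptional curve} we will mean one of $S\to X$. Local parameters $x_1,x_2$ at $q\in S$ are \emph{adapted} if every exceptional curve through $q$ is one of the axes $\{x_i=0\}$. Let $A_i\in(0,1]$ be the log discrepancy of $\{x_i=0\}$. For $w\in\RR^2_{\geq0}$ let $v_w$ be the monomial valuation with $v_w(x_i)=w_i$. Then $A(v_w)=w_1A_1+w_2A_2$.

After a local trivialisation, the elements of $R_k$ are power series in $x_1,x_2$, and $\gr_{v_w}R_k$ is spanned by their $w$-initial forms. If $v_w=\ord_E$ with $w_1,w_2>0$, we denote by $y_i\in E$ the point where $E$ meets the strict transform of $\{x_i=0\}$ on the weighted blowup.

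\begin{lemma}\label{lem:monomial}
Let $E$ be special with centre a point $q\in S$. Then $E^2=-1$ on $\tY$, and $\ord_E=v_w$ for some adapted parameters and coprime $w_1,w_2\geq1$. If all critical points are among $y_1,y_2$, then $\gr_ER$ is spanned by monomials. If $r\leq2$, the parameters can be chosen so that this is the case.
\end{lemma}

\begin{proof}
Since $\rho$ is minimal, $E$ is the only $(-1)$-curve contracted by $\tY\to S$. So this morphism is a sequence of blowups, each centred on the curve created by the previous one and the last one creating $E$. In particular, $E$ meets at most two other components of its fibre over $X$. By Lemma~\ref{lem:arms} this fibre is a chain. Hence, once a node of the fibre has been blown up, all later centres are nodes. The earlier centres lie on a smooth germ, transversal to the exceptional curve through $q$ if there is one. So $\ord_E$ is monomial in adapted parameters.

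By Proposition~\ref{prop:fibre}, a graded piece of $\gr_ER$ consists of all $w$-homogeneous polynomials of a given degree which vanish to prescribed orders at $y_1$, $y_2$ and the critical points. This gives the second assertion. If $y_2$ is not critical, then $Y$ is smooth at $y_2$. So $w_1=1$ and $\{x_2=0\}$ is not exceptional. Replacing $x_2$ by $x_2+cx_1^{w_2}$ then moves $y_2$ to any point other than $y_1$. The same applies to $y_1$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:chamber}
Let $w\in\RR^2_{>0}$. Suppose that $v_w$ is special and that $\gr_{v_w}R$ is spanned by monomials. Choose a degree $k$ which generates the corresponding Veronese subring, let $\Gamma$ be the set of exponents in this degree, and put $\Delta=\frac1k\conv(\Gamma)-(A_1,A_2)$. Then $\Delta$ is the anticanonical polygon of $X_{v_w}$. Moreover, there is a closed rational cone $\sigma\subset\RR^2_{\geq0}$, depending only on $\Gamma$ and containing $w$ in its interior, with the following properties.
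\begin{enumerate}
\item For $w'\in\sigma$ the valuation $v_{w'}$ is special and $H(v_{w'})=G_\Delta(w')$. In particular, $\beta$ is linear on $\sigma$.
\item For $w'$ in the interior of $\sigma$ we have $\gr_{v_{w'}}R=\gr_{v_w}R$.
\item For $w'\in\partial\sigma\cap\RR^2_{>0}$ the ring $\gr_{v_{w'}}R$ is not spanned by monomials.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $R_k$ has a unique basis $(f_\gamma)_{\gamma\in\Gamma}$ such that $f_\gamma-x^\gamma$ involves only exponents outside $\Gamma$. The $w$-initial form of $f_\gamma$ is $x^\gamma$. Let
\[
\sigma=\{w'\in\RR^2_{\geq0}\mid v_{w'}(f_\gamma)=\langle\gamma,w'\rangle\text{ for all }\gamma\in\Gamma\}.
\]
This is a finite intersection of normal cones at vertices of Newton polygons. So it is rational and contains $w$ in its interior.

For each exponent in degree $jk$ choose a product of the $f_\gamma$ with this initial exponent. These products form a basis of $R_{jk}$. For $w'\in\sigma$ their $w'$-initial forms have distinct $w$-initial monomials, so they form a basis of $\gr_{v_{w'}}R_{jk}$. This proves (2) and the formula for $H$. It also shows that $\gr_{v_{w'}}R$ is finitely generated and degenerates to $\gr_{v_w}R$. By openness of normality and inversion of adjunction, $v_{w'}$ is special. For interior $w'$ the canonical weight of $x^\gamma$ is $\langle\gamma-k(A_1,A_2),w'\rangle$, which identifies $\Delta$ as the anticanonical polygon.

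In the situation of (3), the $w'$-initial forms of the $f_\gamma$ involve all $x^\gamma$ and at least one more monomial. As $\dim R_k=|\Gamma|$, their span has no basis of monomials.
\end{proof}

\section{Classification of the optimal degenerations}\label{sec:class}

We start with the divisors whose special fibre is not toric. The idea is that each arm lowers the slope of $h$, which moves the barycentre of $h\,du$ to the left.

\begin{proposition}\label{prop:key}
Let $E$ be special with $\beta(E)\leq0$, and let $e$ be its self-intersection number on $\tY$.
\begin{enumerate}
\item If $E$ is a curve on $X$, or if $A>1$, then $e+r\leq1$.
\item If $r\geq3$, then $E$ is a test divisor.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E_Y^2$ and $E_Z^2$ for the self-intersection numbers on $Y$ and $Z$. By \eqref{eq:Z},
\[
h(0)=2-r+\sum_y\frac1{l_y},\qquad -h'(0+)=E_Z^2=e+\sum_yc_y .
\]
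Here $y$ runs through the critical points, and $c_y>0$ is the coefficient of the first curve of the arm at $y$ in the pullback of $E$ from $Z$. As $l_yE$ is Cartier at $y\in Z$, we have $c_y\geq1/l_y$. Hence
\begin{equation}\label{eq:slope}
-h'(0+)\geq h(0)+e+r-2 .
\end{equation}

For (1) assume $e+r\geq2$. Concavity and \eqref{eq:slope} give $h(u)\leq h(0)(1-u)$ on $[0,b]$, and so $b\leq1$. On the other hand $h(-1)>0$, because either $-1$ is an interior point of $\Box$, or $h(-1)=-K_X\cdot E$. So $h(-u)>h(0)(1-u)$ for $0<u\leq1$. It follows that $\int uh\,du<0$, contradicting $\beta(E)\leq0$.

Now let $r\geq3$. If $E$ is a curve on $S$, then it is exceptional or (1) applies, so it is negative. Otherwise $e=-1$, and (1) gives $A\leq1$. By Lemma~\ref{lem:monomial} we have $A=w_1A_1+w_2A_2$ with integers $w_i\geq1$. Hence $A_1,A_2<1$, and both axes are exceptional curves, say with self-intersection numbers $-e_1,-e_2\leq-2$. It remains to show that $w=(1,1)$.

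Assume the contrary. The index of $Y$ at $y_1$ is the determinant of the chain which $\rho$ contracts to $y_1$. It is at least the determinant of the subchain which ends with $\{x_1=0\}$, and this equals $w_1+e_1w_2\geq4$. So $l_{y_1}\geq4$, and likewise $l_{y_2}\geq4$. Let $z$ be a third critical point. Since $h(0)>0$, we must have $l_z=1$. Thus $Y$ is smooth at $z$ and $c_z\geq1$, which gives $E_Z^2\geq E_Y^2+1$. As $Y$ is obtained from the weighted blowup by contracting curves which meet $E$, we also have $-E_Y^2<1/(w_1w_2)\leq\frac12$.

The initial slope of $h$ is $-E_Y^2$. So all slopes of $h$ are less than $\frac12$, and those to the right of $0$ are less than $-\frac12$. Since $h(-A)=0$, we obtain $b<2h(0)<A$ and
\[
h(u)<h(0)-u/2<h(-u)\qquad\text{for }0<u\leq b .
\]
Again $\int uh\,du<0$, a contradiction.
\end{proof}

We call $q\in S$ a \emph{crossing} if there are adapted parameters at $q$ whose axes are both negative curves. At a crossing we always use such parameters.

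\begin{corollary}\label{cor:walls}
In Lemma~\ref{lem:chamber} suppose that $q$ is a crossing. Let $F$ be the divisor given by a boundary ray of $\sigma$. If $\beta(F)\leq0$, then $F$ is a relevant test divisor.
\end{corollary}

\begin{proof}
The divisor $F$ is special, and we may assume that it is not one of the axes. We claim that $y_1$ and $y_2$ are critical for $F$. This is clear if $Y$ is singular at $y_i$. Otherwise the axis $C=\{x_i=0\}$ is not exceptional and meets $F$ on $\tY$. There $C^2\leq-2$, so that $(K_{\tY}+F)\cdot C>0$. Hence $L_0\cdot C<0$ and $C\subset\supp N_0$, which proves the claim. By Lemma~\ref{lem:chamber}(3) and Lemma~\ref{lem:monomial} there is a third critical point. Now apply Proposition~\ref{prop:key} and Lemma~\ref{lem:relevant}.
\end{proof}

To locate the minimiser of $H$ when its special fibre is toric we need an observation on polygons.

\begin{lemma}\label{lem:root}
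Let $\Delta$ be the anticanonical polygon of a toric log del Pezzo surface $T$ with soliton vector $\xi$. Suppose that $\Delta$ has a horizontal edge with $(0,-1)$ in its relative interior. Then $\xi_2\leq0$. If $\xi=0$, then $T$ is $\PP^2$ or $\PP^1\times\PP^1$.
\end{lemma}

\begin{proof}
The primitive normal $n$ of any other edge satisfies $\langle(0,-1),n\rangle>-1$, so $n_2\leq0$. Hence $\Delta=\{u_1\in I,\ -1\leq u_2\leq\psi(u_1)\}$ for an interval $I$ and a concave function $\psi$ with $\psi(0)\leq1$. Let $\mathbb E$ denote the mean for the measure $e^{-\langle u,\xi\rangle}du$ on $\Delta$, whose barycentre is the origin. If $\xi_2\geq0$, then
\[
0=\mathbb E(u_2)\leq\tfrac12\big(\mathbb E(\psi(u_1))-1\big)\leq\tfrac12(\psi(0)-1)\leq0 .
\]
The first inequality is strict for $\xi_2>0$, so $\xi_2\leq0$. If $\xi=0$, then $\psi(u_1)=1+cu_1$ with $c\in\ZZ$, and all normals are among $(0,1)$, $(c,-1)$, $(\pm1,0)$. So $T$ is $\PP^1\times\PP^1$, the blowup of $\PP^2$ in a point, or $\PP(1,1,|c|)$. Among these only $\PP^1\times\PP^1$ and $\PP^2$ have barycentre zero.
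\end{proof}

\begin{proposition}\label{prop:exist}
Suppose that $X$ is not K-stable and is different from $\PP^2$ and $\PP^1\times\PP^1$. Then there is a relevant test divisor. If $X$ is K-unstable, there is one with $\beta<0$.
\end{proposition}

\begin{proof}
If $X$ is K-unstable, let $v$ be the minimiser of $H$ and put $\xi=\xi_v$. Then $\beta(v)<0$, since $H(\lambda v)$ is convex in $\lambda$. If $X$ is K-semistable, let $v$ be a special divisor with $\beta(v)=0$ and put $\xi=0$. In both cases $(X_v,\xi)$ is K-semistable, by Theorem~\ref{thm:known} and by \cite[Lemma~3.1]{LWX}, respectively. Since $\PP^2$ and $\PP^1\times\PP^1$ are rigid, $X_v$ is neither of them.

\smallskip
\emph{Step 1: reduction to a monomial ring.} Suppose that $v$ is a multiple of $\ord_E$. If $E$ is a test divisor, we are done. Otherwise $r\leq2$ by Proposition~\ref{prop:key}. Assume that $E$ is a curve on $S$. Then $e\geq0$ and $e+r\leq1$. Proposition~\ref{prop:cstar}(1) excludes $r=1$. So $r=0$, $e\in\{0,1\}$ and $h=2-eu$ on $[-1,b]$, where $b=1$ or $h(b)=0$. The condition $\beta\leq0$ leaves $(e,b)=(0,1)$ and $(e,b)=(1,2)$. Then $X_v$ is $\PP^1\times\PP^1$ or $\PP^2$, which is impossible. Hence the centre of $E$ on $S$ is a point, and Lemma~\ref{lem:monomial} applies.

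Suppose that $v$ has rational rank two. Then its centre is a point $q\in S$. By \cite[Theorem~5.19]{Xu25}, all nearby valuations in a two-dimensional cone of quasi-monomial valuations containing $v$ have the same graded ring, so they are special. Up to scaling they form an open segment around $v$ in the valuative tree at $q$, see \cite{FJ}. Choose a divisorial one beyond $v$. By Lemma~\ref{lem:monomial} it is monomial in adapted parameters. Then so is every valuation between it and the root, in particular $v$. The initial forms for $v$ are monomials, since its weights are rationally independent.

In both cases $v$ satisfies the hypotheses of Lemma~\ref{lem:chamber}. The soliton vector of the resulting polygon $\Delta$ is $\xi$, which is zero or lies in $\RR^2_{>0}$. Choose a primitive integral $w$ in the interior of $\sigma$ such that $\ord_E=v_w$ has $\beta(E)<0$, respectively $\beta(E)=0$. We show that $q$ is a crossing. So suppose that $\{x_2=0\}$ is not exceptional. Then $A_2=1$ and $A=w_1A_1+w_2$.

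\smallskip
\emph{Step 2: we have $y_2\in\supp N_u$ for all rational $u\in(-w_2,0]$.} Otherwise, as $P_u$ is semiample, some member of some $|kL_u|$ misses $y_2$. Its initial form involves $x_1^{k(A+u)/w_1}$, and this monomial belongs to $\gr_ER_k$. Hence $\Delta$ contains the point $((u+w_2)/w_1,-1)$. It also contains $(-A_1,-1)$ and lies in the half-plane $u_2\geq-1$. This contradicts Lemma~\ref{lem:root}.

\smallskip
\emph{Step 3: the axis can be taken to be a negative curve.} Near $y_2$ the surface $Y$ agrees with the weighted blowup of $S$. The arm at $y_2$ begins with the toric resolution chain of this point, which is empty if $w_1=1$. By Step 2 it continues with a curve $C$ which is not contracted by $\rho$. This curve meets the last curve of that chain transversally, or it meets $E$ transversally at $y_2$ if $w_1=1$. It meets no other curve over $q$. Hence $C$ is a smooth rational curve on $S$, and its equation at $q$ has $w$-initial form $x_2$. We take this equation as the new $x_2$. This changes neither $v_w$ nor any initial form.

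Let $u\in(-w_2,0]$ be rational, and let $N'$ be the connected component of $N_u$ through $y_2$. Since $L_u\cdot N'=(N')^2<0$, some component of $N'$ has negative intersection with $L_u$. It meets $E$, because $\pi^*(-K_X)$ is nef. As $N'$ is supported on the image of the arm, this component is $C$. On $Y$ we have $E\cdot C=1/w_1$. Letting $u$ tend to $-w_2$, we find
\[
-K_X\cdot C\leq(A-w_2)/w_1=A_1 .
\]
On $S$, the point $q$ contributes $1-A_1$ to $B\cdot C$. Any exceptional curve meeting $C$ elsewhere belongs to the arm, so it is the successor of $C$ in the chain. It contributes less than $1$. Therefore
\[
-K_X\cdot C=C^2+2-B\cdot C>C^2+A_1 ,
\]
and we conclude that $C^2<0$ on $S$.

\smallskip
Steps 2 and 3 apply equally to the other axis, so $q$ is a crossing. Apply Lemma~\ref{lem:chamber} to $w$ in the new parameters. Since $\beta$ is linear on $\sigma$, one of the boundary rays has $\beta<0$, respectively $\beta\leq0$. Corollary~\ref{cor:walls} finishes the proof.
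\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The conditions are necessary by the valuative criterion, and sufficient by Proposition~\ref{prop:exist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no test divisor is relevant, then by Proposition~\ref{prop:exist} the surface $X$ is K-stable, $\PP^2$ or $\PP^1\times\PP^1$. So it is K\"ahler-Einstein. Otherwise let $E$ be as in the theorem. By Proposition~\ref{prop:cstar} it suffices to show that $X_\infty\cong(X_E)_\infty$.

If $X$ is K-semistable, then $\beta(E)=0$. So $X_E$ is K-semistable and has the same K-polystable degeneration as $X$ \cite{LWX}.

Let $X$ be K-unstable. By \eqref{eq:H} and the choice of $E$, the valuation $\lambda\ord_E$ minimises $H$ among the multiples of relevant test divisors. By Proposition~\ref{prop:exist} we have $H(\lambda\ord_E)<0$, and so $\lambda>0$. If $2a_y\leq a$ for all $y$, then $(X_E,\lambda)$ is K-semistable, and the claim follows from Theorem~\ref{thm:known}.

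Assume $2a_y>a$. Then $y$ is critical and admissible. We choose a crossing $q$ and a vector $w^0$ with $\ord_E=v_{w^0}$ as follows.
\begin{itemize}
\item If $E$ is a curve on $S$, then by Lemma~\ref{lem:arms} the point $q=y$ is a crossing of $E=\{x_1=0\}$ with the first curve of the arm at $y$. Put $w^0=(1,0)$.
\item If $E$ is the blowup of a node $q$, then $l_{y_1},l_{y_2}>1$. As $y$ is admissible, we may assume $y=y_2$. Put $w^0=(1,1)$.
\end{itemize}
In both cases, filtering $\gr_ER$ by the order of vanishing at $y$ amounts to taking the term of lowest degree in $x_2$. The resulting monomials span the anticanonical ring of $T_y$. Lift finitely many generators of this ring to $R$. For $w=w^0+(0,\epsilon)$ with small $\epsilon>0$, the lifts have these generators as their $w$-initial forms. By comparing dimensions, $\gr_{v_w}R$ is the ring of $T_y$.

Thus Lemma~\ref{lem:chamber} applies. The cone $\sigma$ does not depend on $\epsilon$ and is closed, so it contains $w^0$. The polygon $\Delta$ is identified with $\Delta_y$ by $u=\langle(u_1,u_2),w^0\rangle$ and $s=u_2+cu$ for some integer $c$. By \eqref{eq:bary}, the derivative of $G_\Delta$ at $\lambda w^0$ in the direction $(0,1)$ is $a/2-a_y<0$.

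Let $w^1$ span the boundary ray of $\sigma$ on the side of $(0,1)$, and let $\xi$ minimise $G_\Delta$ on the cone spanned by $w^0$ and $w^1$. Then
\[
H(v_\xi)=G_\Delta(\xi)<H(\lambda\ord_E)<0 .
\]
So $\xi$ is not a multiple of $w^0$. If it were a multiple of $w^1$, the corresponding divisor would have $\beta<0$. By Corollary~\ref{cor:walls} it would be a relevant test divisor, contradicting the choice of $E$. Hence $\xi$ is an interior point. It is therefore the soliton vector of $T_y$, and $X_{v_\xi}\cong T_y$. Theorem~\ref{thm:known} gives $X_\infty\cong T_y\cong(X_E)_\infty$.
\end{proof}

\begin{example}[Example~\ref{exp:running} continued]\label{exp:sharp}
The polygon $\Delta_0=\Delta_\infty$ is the triangle with vertices $(-\frac23,-\frac13)$, $(0,\frac15)$ and $(1,0)$. Its barycentre is $(\frac19,-\frac2{45})$. So the divisor over $W$ given by $(\xi_1,\xi_2)$ with $\xi_2\geq0$ has $\beta=-\frac19\xi_1+\frac2{45}\xi_2$. The negative curves of the minimal resolution over $y=0$ and $y=\infty$ correspond to $(0,1)$ and $(-1,j)$ for $1\leq j\leq5$. The curve of fixed points corresponds to $(-1,0)$. All of them have $\beta>0$. The only other negative curve lies over $y=1$. It is numerically equivalent to $-\frac32K_W$ and has $\beta=\frac79$. On the other hand, $(1,0)$ is the blowup of the point where the two $(-4)$-curves over $\frac1{15}(1,4)$ meet, and it has $\beta=-\frac19$. So $W$ is K-unstable, and this blowup is its only relevant test divisor.
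\end{example}

\section{Soliton degenerations of Gorenstein del Pezzo surfaces}\label{sec:gor}

For Gorenstein surfaces the anticanonical embedding allows us to treat whole families at once, so we write the degenerations in coordinates. One case needs the position of the soliton vector of a triangle.

\begin{lemma}\label{lem:triangle}
Let the anticanonical polygon $\Delta$ be a triangle with soliton vector $\xi\neq0$. Let $\mu$ be the barycentric coordinate belonging to a vertex $V$. If $\mu(0)\leq\frac13$, then $\langle V,\xi\rangle>0$.
\end{lemma}

\begin{proof}
Consider the probability measure on $\Delta$ proportional to $e^{-\langle u,\xi\rangle}du$. Its barycentre is the origin, so $\mu$ has mean $\mu(0)$. The density of $\mu$ on $[0,1]$ is $2(1-s)\varphi(s)$, where $\varphi(s)$ is proportional to the average of $e^{-\langle u,\xi\rangle}$ over the segment $\{\mu=s\}$. The function $\varphi$ is strictly convex. The divergence theorem for the vector field $e^{-\langle u,\xi\rangle}(u-V)$ gives $2\varphi(0)=2+\langle V,\xi\rangle$. If $\langle V,\xi\rangle\leq0$, then $\varphi(0)\leq1$, and so $\varphi-1$ changes sign exactly once, from negative to positive. Then $\mu(0)>\int_0^12s(1-s)\,ds=\frac13$.
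\end{proof}

\begin{table}[ht]
\caption{The soliton degenerations in degree $d\leq4$. The last column gives the weights of $x_1,x_2,\dots$, and $x_0$ has weight $0$.}\label{table}
\footnotesize
\begin{tabular}{cllll}
\toprule
$d$&$p$&amb.\ space&equations&weights\\
\midrule
1&$E_8$&$\PP(1,1,2,3)$&$x_3^2=x_2^3+x_0x_1^5$&$6,10,15$\\
&$E_7$&&$x_3^2=x_2^3+x_0x_1^3x_2$&$4,6,9$\\
&$E_6$&&$x_3^2=x_2^3+x_0^2x_1^4$&$3,4,6$\\
&$D_8$&&$x_3^2=x_0x_1x_2^2+x_1^4x_2$&$2,6,7$\\
&$D_n$, $5\leq n\leq7$&&$x_3^2=x_0x_1x_2^2+x_0^{7-n}x_1^{n-1}$&$2,n-2,n-1$\\
\midrule
2&$E_7$&$\PP(1,1,1,2)$&$x_3^2=x_0x_1^3+x_1x_2^3$&$6,4,9$\\
&$E_6$&&$x_3^2=x_0x_1^3+x_2^4$&$4,3,6$\\
&$D_6$&&$x_3^2=x_0x_1^2x_2+x_1x_2^3$&$4,2,5$\\
&$D_5$&&$x_3^2=x_0x_1^2x_2+x_2^4$&$3,2,4$\\
&$D_4$&&$x_3^2=x_0x_1x_2(x_1+x_2)$&$2,2,3$\\
&$A_5'$&&$x_3^2=x_0^2x_2^2+x_1^3x_2$&$1,3,3$\\
&$A_n$, $4\leq n\leq7$&$\PP(1,1,1,2,2)$&$x_0x_2=x_1^2,\ x_3x_4=x_1^{7-n}x_2^{n-3}$&$2,4,n+1,n+1$\\
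\midrule
3&$E_6$&$\PP^3$&$x_0x_3^2=x_1^3+x_2^2x_3$&$4,3,6$\\
&$D_5$&&$x_0x_3^2=x_1^2x_2+x_2^2x_3$&$3,2,4$\\
&$D_4$&&$x_0x_3^2=x_1x_2(x_1+x_2)$&$2,2,3$\\
&$A_n$, $n=3,4$&&$x_3(x_0x_2-x_1^2)=x_1^{5-n}x_2^{n-2}$&$1,2,n-1$\\
&$A_5$&$\PP(1,1,1,1,2)$&$x_0x_2=x_1^2,\ x_3x_4=x_2^3$&$1,2,t,6-t$\\
\midrule
4&$A_n$, $n=2,3$&$\PP^4$&$x_0x_2=x_1^2,\ x_3x_4=x_1^{3-n}x_2^{n-1}$&$2,4,n+1,n+1$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:gorenstein}]
Let $d=K_X^2$, and let $G$ be the local group of $p$. By Denisova's computation of $\delta$-invariants \cite{Den}, a singular Gorenstein del Pezzo surface with $d|G|\leq9$ is K-semistable. So $d|G|>9$. The possible singularities are listed in \cite[Chapters~8 and~9]{Dol}.

First consider the cases not covered by Table~\ref{table}. Here $d\geq5$, or $d=4$ and $p$ has type $D_5$, $D_4$, $A_4$ or $A_3'$. These surfaces have no moduli, and each admits a $\CC^*$-action, see \cite{CP,Dol}. By \cite{SZ} and \cite[Table~1]{CS} they admit a soliton, except for the surfaces of degree $5$ and $6$ whose only singular point is $A_2$. These two are destabilised by toric degenerations with singularities $A_2A_1$, see nos.~31 and~33 in \cite[Table~2]{CS}. By Proposition~\ref{prop:cstar} these are their soliton degenerations.

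\smallskip
\emph{Step 1: normal forms.} In the remaining cases we choose coordinates with $p=(1:0:\dots:0)$ such that the equations of $X$ are those of the table, up to terms of higher weight. Below $f$ and $f_i$ denote forms.

For $d=1$ this is Tate's algorithm, applied to the fibre through $p$ of the anticanonical pencil. Up to type $I_4^*$, which corresponds to $D_8$, it only requires adding multiples of $x_0^2$, $x_0x_1$ and $x_1^2$ to $x_2$.

For $d=2$ and $p$ of type $D$ or $E$, the equation is $x_3^2=x_0f_3(x_1,x_2)+f_4(x_1,x_2)$. The rows are distinguished by the multiplicities of the roots of $f_3$ and by whether $f_4$ vanishes at a multiple root. For type $A_n$ with $n\geq4$ the equation can be written as
\[
x_3^2=(x_0x_2-cx_1^2)^2+f(x_1,x_2),\qquad c\in\{0,1\},
\]
where $x_2$ divides $f$. If $c=0$, then $x_2^2$ does not divide $f$, by normality, and we get $A_5'$. If $c=1$, then $x_2$ divides $f$ exactly $n-3$ times. We then use $x_3\pm(x_0x_2-x_1^2)$ as new coordinates $x_3,x_4$. The equations become $2(x_0x_2-x_1^2)=x_3-x_4$ and $x_3x_4=f$.

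For $d=3$ and $p$ of type $D$ or $E$, the equation is $x_0x_3^2=f(x_1,x_2,x_3)$, and the rows correspond to the multiplicities of the roots of $f(x_1,x_2,0)$. For type $A_n$ with $n\geq3$ it can be written as
\[
x_3(x_0x_2-x_1^2+c_1x_1x_3+c_2x_3^2)=f(x_1,x_2),
\]
where $x_2$ divides $f$ exactly $n-2$ times. For $n=5$ we take the expression in brackets as a new coordinate $x_4$. Then every $t$ with $1<t<4$ gives the initial forms in the table.

For $d=4$, the quadric of the pencil which is singular at $p$ can be written as $x_3x_4=x_1x_2$ for $A_2$ and as $x_3x_4=x_2^2$ for $A_3$. A second quadric is $x_0x_2=f(x_1,x_3,x_4)$. The monomial $x_1^2$ occurs in $f$, in the first case because $p$ has type $A_2$ and in the second by normality.

\smallskip
\emph{Step 2: the direction of the soliton field.} Let $W$ be the surface in the table. Inspecting the coordinate charts shows that $W$ is a log del Pezzo surface with the singularities stated in the theorem. So the weights define a special valuation $v$, centred at $p$, with $X_v=W$. We leave the cubics with an $A_5$-point to Step~4.

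The volume estimate of Fujita and Liu \cite{Liu} reads
\[
A(v)-\beta(v)\geq\tfrac23\sqrt{d/\vol(v)} .
\]
So $\beta(v)<0$ as soon as $9A(v)^2\vol(v)<4d$. For the cubics with an $A_4$-point we have $A(v)^2\vol(v)=\frac56$. In all other rows $v$ is a multiple of the valuation induced by the order of vanishing at the origin of the local cover $\CC^2$, and so $A(v)^2\vol(v)=4/|G|$. Hence $\beta(v)<0$ throughout, and $H(\lambda v)$ attains its minimum at some $\lambda>0$. By Theorem~\ref{thm:known} it suffices to show that $(W,\lambda\xi_v)$ is K-polystable.

\smallskip
\emph{Step 3: polystability.} If $p$ has type $D$ or $E$, then $v$ is the central curve of its resolution. The three branches give three points with $l_y>1$. So no point is admissible, and Proposition~\ref{prop:cstar} applies. For $A_5'$ in degree $2$ and for $A_4$ and $A_3$ in degree $3$, the surface $W$ is no.~6, 15 and 20 of \cite[Table~1]{CS}, respectively, and these are K-polystable. In the other rows of type $A_n$ with $d=2$ or $d=4$, the surface $W$ is toric. Exchanging $x_3$ and $x_4$ induces a reflection with fixed line $\RR\xi_v$. The soliton vector lies on this line, so it equals $\lambda\xi_v$.

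\smallskip
\emph{Step 4: cubics with an $A_5$-point.} Here $W$ is toric. Its polygon is a triangle, with vertices $V_0,V_3,V_4$ corresponding to $x_0,x_3,x_4$. Since $A(v)=1$, the values of $\xi_v$ at these vertices are $-1$, $t-1$ and $2-t/2$. Hence $3V_0+V_3+2V_4=0$. Moreover, the positive multiples of the vectors $\xi_v$ with $1<t<4$ are exactly the vectors which are positive at $V_3$ and $V_4$. The barycentric coordinates of the origin belonging to $V_3$ and $V_4$ are $\frac16$ and $\frac13$. By Lemma~\ref{lem:triangle} the soliton vector is one of these vectors, and Theorem~\ref{thm:known} gives $X_\infty\cong W$.
\end{proof}

\end{document}
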